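\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{LM}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\DeclareMathOperator{\val}{val}

\title{\textbf{A short proof of the distinction of $\Delta^\sigma\times\Delta^\vee$}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\sigma$ be the Galois involution of a quadratic extension $K/F$ of $p$-adic fields. A theorem of Matringe says that the representation $\Delta^\sigma\times\Delta^\vee$ of $GL(2n,K)$ has a nonzero $GL(2n,F)$-invariant linear form whenever $\Delta$ is quasi-square-integrable. We give a short proof, valid for any nonzero representation of finite length in place of $\Delta$. The linear form is the leading term of an explicit power series, which we compute in a single affine chart of the Grassmannian.
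\end{abstract}

\section*{Introduction}

Fix a quadratic extension $K/F$ of $p$-adic fields, with Galois involution $\sigma$. A smooth representation of $GL(m,K)$ is called distinguished when its space carries a nonzero $GL(m,F)$-invariant linear form. For a representation $\pi$ of $GL(n,K)$, write $\pi^\vee$ for its smooth dual and $\pi^\sigma$ for $\pi\circ\sigma$, and let $\times$ stand for normalized parabolic induction. Matringe proved (\cite{M1}, Theorem 4.2) that $\Delta^\sigma\times\Delta^\vee$, irreducible or not, is distinguished for every quasi-square-integrable $\Delta$. Our purpose is to give a simpler proof of this theorem.

The natural candidate for the invariant form is an integral over the open $GL(2n,F)$-orbit of a Grassmannian, and the difficulty is to regularize it. This integral goes back to Flicker, and the case $n=1$ to Hakim and to Flicker and Hakim (see the introduction of \cite{M1}). In \cite{M1} the regularization uses Bernstein's continuation principle, a theorem of Ok, and a computation of Asai $L$-factors. Blanc and Delorme \cite{BD} continue open orbit integrals on general symmetric spaces by means of smooth homology, which gives a second proof (see \cite{O}, and Theorem 5.4 of \cite{MOY}). The simplest version of that approach known to us is the recent one of Chen and Matringe (\cite{CM}, Theorem 6.1). It filters the induced representation by double cosets, applies Frobenius reciprocity to $\mathrm{Ext}$ groups, and controls the contribution of each boundary orbit with central characters. These works are far more general than ours, and they already cover $\pi$ of finite length. Our contribution is the proof.

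We never classify orbits or compute stabilizers, and we use no homological algebra, uniqueness theorem or convergence estimate. We write the integrand as an explicit kernel on the whole Grassmannian, and expand the integral as a formal power series. The Grassmannian is covered by translates of one affine chart under permutation matrices, and these matrices lie in $GL(2n,F)$. In that chart the kernel is just a matrix coefficient of $\pi$ evaluated at $Z-Z^\sigma$, times a power of the determinant. The series is thus an integral of Godement--Jacquet type over $GL(n,F)$, which the Cartan decomposition shows to be rational.

Several ingredients are borrowed. The determinant appearing in our kernel describes the open orbit in Lemma 3.1 of \cite{M1}, and functions of this kind serve for convergence estimates in \cite{BD} and \cite{CM}. Our rationality argument adapts the classical treatment of the integrals of \cite{GJ} through the asymptotics of matrix coefficients (\cite{C}, Section 4). Passing to a leading term is a standard device, used in \cite{M1} and \cite{MOY}, and for complex powers of polynomials in \cite{GSS}.

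Section 1 fixes notations and states the three textbook facts that we assume. Section 2 proves the rationality of the zeta integrals. In Section 3 we define the power series and reduce it to these integrals. The main result, Theorem \ref{main}, follows in Section 4.

Let us finally recall the use of this result. It is the main step in the ``if'' part of the classification conjectured in \cite{M1} and proved in \cite{M2}: an irreducible generic representation is distinguished if and only if it is induced from pairs $\Delta^\sigma\times\Delta^\vee$ and from distinguished square-integrable representations.

\section{Notations}

For $E=F$ or $K$, we write $R_E$, $\val_E$ and $|\ |_E$ for the ring of integers, the normalized valuation and the normalized absolute value. Let $\varpi$ be a uniformizer of $F$, let $q$ be the cardinality of $R_F/\varpi R_F$, and put $e=\val_K(\varpi)$. On $F$ one has $\val_K=e\val_F$ and $|\ |_K=|\ |_F^2$. We abbreviate $GL(n)$ to $G_n$, and $\mathbb N$ contains $0$.

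Throughout, $(\pi,V)$ is a nonzero smooth complex representation of $G_n(K)$ of finite length. A coefficient of $\pi$ is a function $x\mapsto\langle\pi(x)v,v^\vee\rangle$, with $v\in V$ and $v^\vee\in V^\vee$.

We put $G=G_{2n}(K)$, $G_0=G_{2n}(R_K)$ and $H=G_{2n}(F)$. The letter $p$ will denote an element of the standard parabolic subgroup $P$ of type $(n,n)$, and we write
$$p=\begin{pmatrix}p_1&\star\\0&p_2\end{pmatrix},\qquad
\delta_P(p)=\frac{|\det p_1|_K^n}{|\det p_2|_K^n},\qquad
\bar n(Z)=\begin{pmatrix}I_n&0\\Z&I_n\end{pmatrix}\quad(Z\in M_n(K)).$$
One has $G=PG_0$. The representation $\Pi=\pi^\sigma\times\pi^\vee$ acts by right translation on the locally constant functions $f:G\to V\otimes V^\vee$ such that
$$f(pg)=\delta_P(p)^{1/2}\,\big(\pi(p_1^\sigma)\otimes\pi^\vee(p_2)\big)f(g).$$

For $1\le k\le n$, let $z_k=\mathrm{diag}(\varpi I_k,I_{n-k})$, and let $N_k$ be the group of matrices $\left(\begin{smallmatrix}I_k&\star\\0&I_{n-k}\end{smallmatrix}\right)$ in $G_n(K)$, so that $N_n$ is trivial. Let $V(N_k)$ be the span of the vectors $\pi(u)v-v$, for $u\in N_k$ and $v\in V$. For $m\in\mathbb N^n$, put $a_m=z_1^{m_1}\cdots z_n^{m_n}$. Its $i$-th diagonal entry is $\varpi^{m_i+\dots+m_n}$. The standard basis of $\mathbb Z^n$ is $\varepsilon_1,\dots,\varepsilon_n$, and $\Gamma$ is the group $G_n(R_F)$.

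We will use the following facts.

\begin{itemize}
\item[(A)] The Jacquet module $V/V(N_k)$ is a representation of finite length of $G_k(K)\times G_{n-k}(K)$ (\cite{R}, VI.6). For quasi-square-integrable $\pi$, it is even zero or irreducible (\cite{Z}, Proposition 9.5).
\item[(B)] (Cartan decomposition.) The set $G_n(F)\cap M_n(R_F)$ is the disjoint union of the double classes $\Gamma a_m\Gamma$, for $m\in\mathbb N^n$.
\item[(C)] Call density a locally constant function $\phi:G\to\mathbb C$ such that $\phi(pg)=\delta_P(p)\phi(g)$. For a Haar measure $dZ$ on $M_n(K)$, the formula
$$I(\phi)=\int_{M_n(K)}\phi(\bar n(Z))\,dZ$$
defines a linear form on densities, invariant under right translation by $G$ (\cite{W}, I.1).
\end{itemize}

\section{Rationality of some zeta integrals}

Let $d^*b$ be the Haar measure on $G_n(F)$ giving volume $1$ to $\Gamma$. It is a positive multiple of $|\det b|_F^{-n}db$, where $db$ is an additive Haar measure. For a locally constant function $\Phi$ on $M_n(R_F)$ and a coefficient $\varphi$ of $\pi$, we set
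$$\zeta(\Phi,\varphi,X)=\int_{G_n(F)\cap M_n(R_F)}\Phi(b)\varphi(b)X^{\val_F\det b}\,d^*b\ \in\ \mathbb C[[X]].$$
This is a formal series: the coefficient of $X^j$ is the integral of $\Phi\varphi$ over the compact set where $\val_F\det b=j$. The restriction of $\pi$ to $G_n(F)$ need not be admissible, so the results of \cite{GJ} do not apply directly.

\begin{LM}\label{vol}
Let $\mu(m)$ be the volume of $\Gamma a_m\Gamma$. If $m_k\ge1$, then $\mu(m+\varepsilon_k)=q^{k(n-k)}\mu(m)$.
\end{LM}

\begin{proof}
The number $\mu(m)$ is the inverse of the volume of $\Gamma\cap a_m\Gamma a_m^{-1}$. This group consists of the $x\in\Gamma$ such that $\varpi^{m_i+\dots+m_{j-1}}$ divides $x_{ij}$ for all $i<j$. Adding $\varepsilon_k$ to $m$ raises this exponent by one for the $k(n-k)$ entries with $i\le k<j$. As $m_k\ge 1$, these entries already lie in $\varpi R_F$, so they play no role in the invertibility of $x$. Since the measure on $\Gamma$ is the restriction of an additive Haar measure, the volume is divided by $q^{k(n-k)}$.
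\end{proof}

\begin{prop}\label{rat}
There is a nonzero polynomial $Q$, depending only on $\pi$, such that $Q(X)\zeta(\Phi,\varphi,X)$ is a polynomial for all $\Phi$ and $\varphi$.
\end{prop}

\begin{proof}
The element $z_k$ is central in $G_k(K)\times G_{n-k}(K)$. By (A) and Schur's lemma, there is a monic polynomial $E_k(T)=\sum_{i=0}^{l_k}\alpha_{k,i}T^i$ such that
$$E_k\big(q^{k(n-k)}\pi(z_k)\big)V\subset V(N_k).$$
We put $Q_k(T)=T^{l_k}E_k(1/T)$, and show that $Q(X)=\prod_{k=1}^nQ_k(X^k)$ has the required property.

Take an open normal subgroup $\Gamma'$ of $\Gamma$ under which $\Phi$ and $\varphi$ are invariant on both sides. The integral of $\Phi\varphi$ over $\Gamma a_m\Gamma$ is $\mu(m)$ times the average of $\Phi(xa_my)\varphi(xa_my)$ over $x,y\in\Gamma/\Gamma'$. The translates of $\Phi$ and $\varphi$ by $x$ and $y$ are again a locally constant function and a coefficient. Hence, by (B), $\zeta(\Phi,\varphi,X)$ is a finite linear combination of series $S(X,X^2,\dots,X^n)$, where $S$ has the form
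$$S(T_1,\dots,T_n)=\sum_{m\in\mathbb N^n}s(m)\,T_1^{m_1}\cdots T_n^{m_n},\qquad
s(m)=\mu(m)\,\Phi'(a_m)\,\langle\pi(a_m)v,v^\vee\rangle,$$
with $\Phi'$ locally constant on $M_n(R_F)$. It suffices to prove that $Q_1(T_1)\cdots Q_n(T_n)S$ is a polynomial.

Fix $k$, and put $v_k=E_k(q^{k(n-k)}\pi(z_k))v\in V(N_k)$. The following hold as soon as $m_k$ exceeds a bound independent of the other coordinates of $m$.
\begin{itemize}
\item $\mu(m+\varepsilon_k)=q^{k(n-k)}\mu(m)$, by Lemma \ref{vol}.
\item $\Phi'(a_{m+\varepsilon_k})=\Phi'(a_m)$, because $a_{m+\varepsilon_k}\equiv a_m$ modulo $\varpi^{m_k}$.
\item $\langle\pi(a_m)v_k,v^\vee\rangle=0$. Indeed, $v_k$ is a finite sum of vectors $\pi(u)v'-v'$ with $u\in N_k$. Conjugation by $a_m$ multiplies each entry of $u-I_n$ by an element of $\varpi^{m_k}R_F$. For $m_k$ large, $a_mua_m^{-1}$ therefore fixes $v^\vee$, and $\langle\pi(a_mu)v',v^\vee\rangle=\langle\pi(a_m)v',v^\vee\rangle$.
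\end{itemize}
For such $m$, the coefficient of index $m+l_k\varepsilon_k$ of $Q_k(T_k)S$ is
$$\sum_{i=0}^{l_k}\alpha_{k,i}\,s(m+i\varepsilon_k)=\mu(m)\,\Phi'(a_m)\,\langle\pi(a_m)v_k,v^\vee\rangle=0.$$
So $Q_k(T_k)S$ has bounded degree in $T_k$, and this remains true after multiplication by the other $Q_j(T_j)$. As $k$ is arbitrary, $Q_1(T_1)\cdots Q_n(T_n)S$ is a polynomial.
\end{proof}

\section{A formal period on $\pi^\sigma\times\pi^\vee$}

For $g\in G$, let $c(g)\in M_n(K)$ be the lower left block of $g(g^\sigma)^{-1}$. Block multiplication gives
\begin{equation}\label{c}
c(pgh)=p_2\,c(g)\,(p_1^\sigma)^{-1}\quad(p\in P,\ h\in H),\qquad c(\bar n(Z))=Z-Z^\sigma.
\end{equation}
Let $\Omega$ be the open set where $c(g)$ is invertible. It is stable under $P$ on the left and $H$ on the right. For $x\in G_n(K)$, let $L_x$ be the linear form $v\otimes v^\vee\mapsto\langle\pi(x)v,v^\vee\rangle$ on $V\otimes V^\vee$. To $f$ in the space of $\Pi$ we attach the locally constant function
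$$\phi_f(g)=|\det c(g)|_K^{-n/2}\,L_{c(g)}(f(g))\qquad(g\in\Omega).$$

\begin{LM}\label{kernel}
For $g\in\Omega$, $p\in P$ and $h\in H$, one has $\phi_f(pg)=\delta_P(p)\phi_f(g)$ and $\phi_{\Pi(h)f}(g)=\phi_f(gh)$.
\end{LM}

\begin{proof}
By (\ref{c}), one has $L_{c(pg)}\circ(\pi(p_1^\sigma)\otimes\pi^\vee(p_2))=L_{c(g)}$. So each of the two factors of $\phi_f$ is multiplied by $\delta_P(p)^{1/2}$ when $g$ is replaced by $pg$. The second relation follows from $c(gh)=c(g)$.
\end{proof}

If $\Omega$ were all of $G$, then $f\mapsto I(\phi_f)$ would be an $H$-invariant form. To deal with the zeros of $\det c$, we cut $\Omega$ into slices. Define a locally constant function $\nu$ on $G$, and a function $r$ on $\Omega$, by
$$\nu(pg_0)=\val_K\det p_1-\val_K\det p_2\quad(g_0\in G_0),\qquad r(g)=\val_K\det c(g)+\nu(g).$$
By (\ref{c}), $r$ is left $P$-invariant. It is nonnegative, since $c(G_0)\subset M_n(R_K)$. For $j\in\mathbb Z$, the set $\Omega_j=\{g\in\Omega,\ r(g)=j\}$ is open and closed in $G$, and it is empty if $j<0$. Thus $\mathbf 1_{\Omega_j}\phi_f$, extended by zero, is a density. We set
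$$J(f)=\sum_{j\ge0}I(\mathbf 1_{\Omega_j}\phi_f)\,X^j\ \in\ \mathbb C[[X]].$$
This series is linear in $f$. (Formally, at $X=q_K^{-s}$, with $q_K$ the residual cardinality of $K$, it is the open orbit integral on $\pi^\sigma|\ |_K^s\times\pi^\vee|\ |_K^{-s}$. We will not need this.) It is $H$-invariant up to powers of $X$, in the following sense.

\begin{LM}\label{inv}
Let $h\in H$. Every $f$ in the space of $\Pi$ is a finite sum $\sum_{i\in\mathbb Z}f_i$ of elements of this space, such that
$$J(\Pi(h)f)=\sum_iX^iJ(f_i).$$
If $h\in H\cap G_0$, then $J(\Pi(h)f)=J(f)$.
\end{LM}

\begin{proof}
The function $g\mapsto\nu(gh^{-1})-\nu(g)$ is locally constant on the compact space $P\backslash G$, so it takes finitely many values. Let $f_i$ be equal to $f$ where this function equals $i$, and to zero elsewhere. As $c(gh^{-1})=c(g)$, one has $r(gh^{-1})=r(g)+i$ for $g\in\Omega$ in the support of $f_i$. Lemma \ref{kernel} and the invariance of $I$ give
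$$I(\mathbf 1_{\Omega_j}\phi_{\Pi(h)f_i})=I\big(g\mapsto\mathbf 1_{\Omega_j}(gh^{-1})\phi_{f_i}(g)\big)=I(\mathbf 1_{\Omega_{j-i}}\phi_{f_i})$$
for all $j\in\mathbb Z$, that is, $J(\Pi(h)f_i)=X^iJ(f_i)$. If $h\in G_0$, then $\nu(gh^{-1})=\nu(g)$, hence $f=f_0$.
\end{proof}

\begin{prop}\label{key}
With $Q$ as in Proposition \ref{rat}, the series $Q(X^e)J(f)$ is a polynomial for every $f$ in the space of $\Pi$. It is nonzero for some $f$.
\end{prop}

\begin{proof}
\emph{Step 1: reduction to one chart.} Let $U=P\,\bar n(M_n(R_K))$. The decomposition
$$\begin{pmatrix}A&B\\C&D\end{pmatrix}=\begin{pmatrix}A-BD^{-1}C&B\\0&D\end{pmatrix}\bar n(D^{-1}C)$$
shows that $U$ is the set of the $pg_0$ with $g_0\in G_0$ having its lower right block in $G_n(R_K)$. In particular $U$ is open and closed. The last $n$ rows of any $g_0\in G_0$ have an $n\times n$ minor which is a unit. Hence the sets $Uw$, for $w$ a permutation matrix, cover $G$.

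Every $f$ is therefore a finite sum of functions each supported in some $Uw$. If $f$ is supported in $Uw$, then $\Pi(w)f$ is supported in $U$, and $J(\Pi(w)f)=J(f)$ by Lemma \ref{inv}, because $w\in H\cap G_0$. So we may suppose $f$ supported in $U$. Such functions correspond bijectively, through $f\mapsto f\circ\bar n$, to the locally constant functions from $M_n(R_K)$ to $V\otimes V^\vee$. By linearity we may suppose that
$$f(\bar n(Z))=\Psi(Z)\,v\otimes v^\vee\qquad(Z\in M_n(R_K)),$$
where $\Psi$ is a locally constant function with complex values.

\emph{Step 2: computation in the chart.} Write $R_K=R_F\oplus\theta R_F$, and put $\xi=\theta-\theta^\sigma$, a nonzero element of $R_K$. For $Z=A+\theta B$, with $A$ and $B$ in $M_n(R_F)$, one has $c(\bar n(Z))=\xi B$ and $\nu(\bar n(Z))=0$. So $\bar n(Z)$ lies in $\Omega$ exactly when $\det B\ne0$, and in that case
$$r(\bar n(Z))=n\val_K\xi+e\val_F\det B,\qquad
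\phi_f(\bar n(Z))=|\xi|_K^{-n^2/2}\,|\det B|_F^{-n}\,\Psi(Z)\,\varphi(B),$$
where $\varphi(x)=\langle\pi(x)\pi(\xi I_n)v,v^\vee\rangle$ is a coefficient of $\pi$. Now $dZ=dA\,dB$ for suitable additive Haar measures, and $|\det B|_F^{-n}dB$ is a multiple of $d^*B$. Integrating first in $A$, we obtain
\begin{equation}\label{formula}
J(f)=\gamma\,X^{n\val_K\xi}\,\zeta(\Phi,\varphi,X^e),\qquad\Phi(B)=\int_{M_n(R_F)}\Psi(A+\theta B)\,dA,
\end{equation}
for a constant $\gamma>0$. The function $\Phi$ is locally constant, so Proposition \ref{rat} gives the first assertion.

For the second, choose $v$ and $v^\vee$ with $\varphi(I_n)\ne0$, and an open subgroup $\Gamma'$ of $\Gamma$ on which $\varphi$ is constant. Take $\Psi(A+\theta B)=\mathbf 1_{\Gamma'}(B)$. Then $\zeta(\Phi,\varphi,X)$ is a nonzero constant, and $J(f)\neq0$ by (\ref{formula}).
\end{proof}

\section{Distinction of $\Delta^\sigma\times\Delta^\vee$}

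\begin{thm}\label{main}
For every nonzero smooth representation $\pi$ of $G_n(K)$ of finite length, $\pi^\sigma\times\pi^\vee$ is distinguished. In particular, $\Delta^\sigma\times\Delta^\vee$ is distinguished for every quasi-square-integrable representation $\Delta$ of $G_n(K)$.
\end{thm}

\begin{proof}
By Proposition \ref{key}, the series $Q(X^e)J(f)$ are polynomials, not all zero. Let $(X-1)^t$ be the largest power of $X-1$ dividing all of them. Put
$$\widetilde J(f)=(X-1)^{-t}Q(X^e)J(f)\in\mathbb C[X],\qquad\Lambda(f)=\widetilde J(f)\big|_{X=1}.$$
The linear form $\Lambda$ is nonzero, by the maximality of $t$. For $h\in H$, write $f=\sum_if_i$ as in Lemma \ref{inv}. Then $\widetilde J(\Pi(h)f)=\sum_iX^i\widetilde J(f_i)$ in $\mathbb C[X,X^{-1}]$, and setting $X=1$ gives
$$\Lambda(\Pi(h)f)=\sum_i\Lambda(f_i)=\Lambda(f).$$
Thus $\Lambda$ is $H$-invariant.
\end{proof}

Taking $\pi=(\Delta^\vee)^\sigma$ shows that $\Delta^\vee\times\Delta^\sigma$ is distinguished as well. The characteristic of $F$ played no role: the proof holds for any separable quadratic extension of non-archimedean local fields.

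\end{document}
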